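\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\tE}{\tilde{\mathcal E}}
\newcommand{\tG}{\tilde{\mathcal G}}
\newcommand{\tS}{\tilde{\mathcal S}}
\newcommand{\sat}{\mathrm{sat}}
\newcommand{\sca}{\mathrm{sc}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Transfinite clusters and amalgamation of product systems}
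\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The spatial product of two product systems is known to be unchanged when the
reference units are replaced by other units, by the type I parts, or by their
clusters. We determine exactly how far this independence goes. Two subsystems,
of product systems of any type, give isomorphic products with every second
factor if and only if an isomorphism identifies their transfinite clusters. In
particular, the Powers sums of a given spatial $E_0$-semigroup all dilate to
the corresponding tensor products, up to cocycle conjugacy, if and only if its
random set is almost surely countable. Every countable ordinal occurs as the
length of the cluster iteration. For infinitely many factors independence of
the units fails, and the sharp condition is that the distances between the
units be square summable. We also show that every closed subgroup of
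$\C^d\rtimes U(d)$ is the group by which the automorphisms of some product
system of type II$_d$ act on its units.
\end{abstract}

\maketitle

\section{Introduction}

By the work of Arveson (\cite{Arv},\cite{Arv-book}), cocycle conjugacy classes
of $E_0$-semigroups on $\B(H)$ correspond to isomorphism classes of product
systems $\E=(\E_t)_{t>0}$ of Hilbert spaces. The units of a spatial product
system generate its type I part $\E^I$, which is a Fock system and is determined
by the index. The system has type II when $\E^I\neq\E$, and systems without
units have type III. In a Fock system any normalized unit can be moved to any
other by an automorphism. Tsirelson (\cite{Tsi-aut}) proved that this can fail
in type II, and Markiewicz and Powers (\cite{MP}) found systems of index one in
which the action on units is not two-fold transitive. So a construction which
starts from a unit may well depend on that unit.

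The position of a subsystem in a product system is described by a measure type
of random closed subsets of $[0,1]$. This idea goes back to Tsirelson
(\cite{Tsi-three}) and was made into a general theory by Liebscher
(\cite{Lie}). See \cite{Flo} for a recent application of random sets to type
III. Bhat, Lindsay and Mukherjee (\cite{BLM}) attached to every subsystem $\G$ a
larger subsystem $\check\G$, its cluster, whose random set consists of the limit
points of the random set of $\G$. The cluster of a unit is $\E^I$.

For subsystems $\G\subset\E$ and $\cH\subset\F$, let
$$\E\otimes_{\G,\cH}\F=(\E\otimes\cH)\bigvee(\G\otimes\F)\subset\E\otimes\F .$$
When $\G$ and $\cH$ are spanned by normalized units $u$ and $v$, this is
Skeide's spatial product $\E\otimes_{u,v}\F$ (\cite{Ske-index}). It is also the
amalgamated product through $u$ and $v$ (\cite{BM}), and the product system of
the Powers sum of the corresponding $E_0$-semigroups (see \cite{Ske-sum}).
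Powers (\cite{Pow}) showed that it need not be isomorphic to $\E\otimes\F$. It
was proved in \cite{BLMS} that it does not depend on $u$ and $v$. In Section 4
of \cite{BLM}, additive units are used to obtain this in the form
\begin{equation}\label{known}
\E\otimes_{u,v}\F=(\E\otimes\F^I)\bigvee(\E^I\otimes\F).
\end{equation}
Mukherjee (\cite{Muk}) extended (\ref{known}) to
$\E\otimes_{\G,\cH}\F=\E\otimes_{\check\G,\check\cH}\F$ for arbitrary
subsystems, and iterated this along the natural numbers. Liebscher
(\cite{Lie-tensor}) described the spatial product by the disjointness of two
random sets, and deduced that it equals the tensor product if one of the two
sets is almost surely countable.

In this paper we find the optimal form of these results. After recalling the
facts we need in Section 2, we iterate the cluster construction transfinitely in
Section 3. The iteration stops at a subsystem $\G^\sat$, which we call the
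saturation of $\G$. Liebscher's argument readily shows that $\G$ may be replaced
by $\G^\sat$. Our main result, Theorem \ref{main} in Section 4, is that nothing
more is possible, even up to abstract isomorphism. For $\G\subset\E$ and
$\tG\subset\tE$ it says that
$$\E\otimes_{\G,v}\F\simeq\tE\otimes_{\tG,v}\F\ \text{ for all }(\F,v)
\quad\Longleftrightarrow\quad(\E,\G^\sat)\simeq(\tE,\tG^\sat).$$
Here $\E$ and $\tE$ need not be spatial. It follows that the saturation of
$\E^I$ is the largest subsystem which can take the place of $\E^I$ in
(\ref{known}) for all $\F$. It also follows that countability of the random set
of a unit of $\E$ is necessary, as well as sufficient, for
$\E\otimes_{u,v}\F\simeq\E\otimes\F$ to hold for all spatial $\F$.

In Section 5 we enlarge a spatial product system by adjoining points at which a
prescribed sequence of vectors accumulates. This shows that reaching the
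saturation can take any countable ordinal number of steps (Theorem
\ref{ranks}). The same construction strengthens the examples of \cite{Tsi-aut}
and \cite{MP}: in finite index, the automorphisms can act on the units through
any prescribed closed group of motions, including the trivial one (Theorem
\ref{gauge}).

Section 6 concerns the spatial product of a sequence of product systems. We show
that moving the $n$-th unit a distance $d_n$ always preserves the isomorphism
class if and only if $\sum d_n^2<\infty$ (Theorem \ref{l2}). There is even one
product system whose infinite spatial powers, taken at different units, fall
into continuum many isomorphism classes.

Several ideas used here have earlier sources. Transfinite Cantor--Bendixson
derivatives were applied to the spectral sets of a noise in Section 6b of
\cite{Tsi-scaling}. Product systems built from countable random sets appear in
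\cite{Tsi-three} and \cite{Lie}. Testing a product system on unions of many
short intervals is a device of Tsirelson (\cite{Tsi-non}). The probabilistic
tools of Appendix A come from the theory of random coverings
(\cite{Man},\cite{FFS},\cite{Kah}).

\section{Product subsystems and random sets}

Product systems and their subsystems are measurable and have non-zero separable
fibres. One-dimensional fibres are allowed. For subsystems $\G,\cH$ of $\E$, the
inclusion $\G_t\subset\cH_t$ for one $t$ implies it for smaller $t$ by
factorization, and then for all $t$ by taking products. We identify a unit $u$
with the subsystem $(\C u_t)_{t>0}$.

If $A$ is a finite union of bounded intervals, $\E(A)$ denotes the tensor
product of the fibres $\E_{|I|}$ over the components $I$ of $A$. Finite sets are
ignored here. For $A\subset[0,1]$ we have $\E_1=\E(A)\otimes\E([0,1]\setminus A)$,
so that $\B(\E(A))\subset\B(\E_1)$. For a subsystem $\G$, let
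$P^\G(A)\in\B(\E(A))$ be the projection onto $\G(A)$. We write $\mathfrak F$ for
the compact space of closed subsets of $[0,1]$. For $Z\in\mathfrak F$, let $Z'$
be the set of limit points of $Z$, let $Z^\epsilon$ be its closed
$\epsilon$-neighbourhood in $[0,1]$, and let $|Z|$ be its Lebesgue measure.

The following are Proposition 3.11, Theorem 3.16 with Proposition 3.32, and
Proposition 4.3 of \cite{Lie}. See also \cite{Lie-tensor}.

\begin{thm}\label{lie}
(i) The flips $x\otimes y\mapsto y\otimes x$, for $x\in\E_{1-t}$ and $y\in\E_t$,
define a strongly continuous periodic unitary group on $\E_1$.

(ii) For every subsystem $\G\subset\E$ there is a unique projection valued
measure $J_\G$ on $\mathfrak F$, acting on $\E_1$, such that
$$J_\G\{Z:Z\cap[s,t]=\emptyset\}=P^\G([s,t])\qquad(0\le s<t\le1).$$
Two subsystems whose projections commute have a joint measure on
$\mathfrak F\times\mathfrak F$.

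(iii) Let $Y$ be a stationary random closed subset of $\R$ with $\PP(0\in Y)=0$.
Suppose that for $r<s<t$ the joint law of $Y\cap[r,s]$ and $Y\cap[s,t]$ is
equivalent to the product of its marginals. Then there is a product system $\F$
with a normalized unit $v$ such that $J_v$ has the same null sets as the law of
$Y\cap[0,1]$.
\end{thm}

We regard $J_\G$ as the distribution of a random set $Z_\G$, and `almost surely'
refers to the null sets of $J_\G$. A \emph{law} of $Z_\G$ is any probability
measure with these null sets.

The cluster $\check\G$ is the subsystem generated by the spaces
$$\E_t\ominus\bigvee_{0<r<t}\G_r^\perp\otimes\G_{t-r}^\perp\qquad(t>0).$$
We use it only through the next theorem, from Section 5 of \cite{BLM}. For the
case of a unit see also Proposition 3.33 of \cite{Lie}.

\begin{thm}\label{cluster}
$J_{\check\G}$ is the image of $J_\G$ under $Z\mapsto Z'$. The cluster of any
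unit of $\E$ is $\E^I$.
\end{thm}

We also need the fact that two vectors cannot be distinguished on a bounded
number of very short intervals.

\begin{lem}\label{short}
Let $\E$ be a product system.

(i) Given unit vectors $x,y\in\E_1$, an integer $N\ge1$ and $\eta>0$, there is
$\epsilon>0$ such that
$$|\la x,ax\ra-\la y,ay\ra|\le\eta\|a\|\qquad(a\in\B(\E(D^\epsilon)))$$
for every $D\subset[0,1]$ with at most $N$ points.

(ii) For every subsystem $\G$ and every $t\in[0,1]$, almost surely $t\notin Z_\G$.
\end{lem}

\begin{proof}
The algebra $\B(\E([s,t]))$ is generated by the algebras of the two halves of
$[s,t]$. By Theorem \ref{lie}(i), an element of either of these is the strong
limit of its small translates towards the midpoint. So $\B(\E([s,t]))$ is
generated by the algebras of the closed subintervals of $(s,t)$. For finite $D$,
it follows that the commutants of the algebras $\B(\E(D^\epsilon))$ generate
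$\B(\E_1)$, that is,
\begin{equation}\label{germ}
\bigcap_{\epsilon>0}\B(\E(D^\epsilon))=\C1 .
\end{equation}
The normal functional in (i) vanishes at $1$. By (\ref{germ}) and weak
compactness of the unit ball, its norm on $\B(\E(D^\epsilon))$ tends to $0$ with
$\epsilon$. If $2\epsilon$ works for one $N$-tuple of points, then $\epsilon$
works for all $N$-tuples within $\epsilon$ of it. Compactness of $[0,1]^N$ gives
(i).

As $\epsilon\downarrow0$, the projections $P^\G(\{t\}^\epsilon)$ increase to
$J_\G\{Z:t\notin Z\}$. This projection is non-zero, and it is a scalar by
(\ref{germ}). This gives (ii).
\end{proof}

\section{Transfinite cluster construction}

Let $\G$ be a subsystem of $\E$. Put $\G^{(0)}=\G$ and let $\G^{(\alpha+1)}$ be
the cluster of $\G^{(\alpha)}$. For a limit ordinal $\alpha$, let
$\G^{(\alpha)}_t$ be the closure of $\bigcup_{\beta<\alpha}\G^{(\beta)}_t$. Since
$\E_1$ is separable, $\G^{(\alpha+1)}=\G^{(\alpha)}$ for some countable $\alpha$.

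\begin{defn}
The least such $\alpha$ is the rank of $\G$ in $\E$, and $\G^\sat=\G^{(\alpha)}$
is the saturation of $\G$. If $\E$ is spatial, $\E^\sca=(\E^I)^\sat$ is the
scattered part of $\E$.
\end{defn}

By Theorem \ref{cluster}, $\E^\sca$ is the saturation of every unit. It is
preserved by all automorphisms of $\E$.

Write $Z^{(\alpha)}$ for the iterated derived sets of $Z\in\mathfrak F$. They
decrease to the perfect kernel of $Z$, which differs from $Z$ by a countable set
and is empty exactly when $Z$ is countable (see \cite{Kec}).

\begin{prop}\label{kernel}
For countable $\alpha$, $J_{\G^{(\alpha)}}$ is the image of $J_\G$ under
$Z\mapsto Z^{(\alpha)}$. The random set of $\G^\sat$ is the perfect kernel of
$Z_\G$. In particular, $\G^\sat_1$ is the range of
$J_\G\{Z:Z\text{ is countable}\}$.
\end{prop}

\begin{proof}
The successor step is Theorem \ref{cluster}. If $\alpha$ is a limit, compactness
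shows that $Z^{(\alpha)}$ misses $[s,t]$ if and only if $Z^{(\beta)}$ does for
some $\beta<\alpha$. So the limit step follows from countable additivity. If
$\alpha$ is the rank, then $Z^{(\alpha)}$ and $Z^{(\alpha+1)}$ almost surely miss
the same rational intervals. Hence they are equal, and $Z^{(\alpha)}$ is the
perfect kernel.
\end{proof}

For units, the formula in the next proposition is Proposition 5.3 of
\cite{Lie-tensor}. We follow the proof given there.

\begin{prop}\label{disjoint}
For subsystems $\G\subset\E$ and $\cH\subset\F$, the projection onto
$(\E\otimes_{\G,\cH}\F)_1$ is
$$(J_\G\otimes J_\cH)\{(Z,Y):Z\cap Y=\emptyset\}.$$
Consequently $\E\otimes_{\G,\cH}\F$ is unchanged if $\G$ or $\cH$ is replaced by
its saturation.
\end{prop}

\begin{proof}
The space $(\E\otimes_{\G,\cH}\F)_1$ is the closed span, over all partitions of
$[0,1]$ into closed cells $I$, of the spaces
$$\bigotimes_I\Big((\E(I)\otimes\cH(I))\vee(\G(I)\otimes\F(I))\Big).$$
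The projection onto this space is the measure of the set of pairs $(Z,Y)$ such
that every cell misses $Z$ or $Y$. Such pairs are disjoint, and every disjoint
pair has this property for a sufficiently fine dyadic partition. This proves the
formula.

By Lemma \ref{short}(ii), $Y$ almost surely misses any given countable set. By
Fubini's theorem, $Z\cap Y$ is therefore almost surely unchanged when $Z$ is
replaced by its perfect kernel. The same holds with the roles exchanged. Now
apply Proposition \ref{kernel}.
\end{proof}

\section{Amalgamation determines the saturation}

To prove a converse we need a second factor $\F$ whose random set is large in
two senses. It must meet the uncountable sets which occur in $\E$. It must also
be visible on intervals so short that vectors of $\E$ cannot be distinguished
there. The following proposition is proved in Appendix A.

\begin{prop}\label{test}
Let $\mu$ be a probability measure on $\mathfrak F$, and let
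$0<\epsilon_j\le2^{-j}$ for $j\ge1$. There is a product system $\F$ with a
normalized unit $v$ such that a law $\nu$ of $Z_v$ satisfies:

(i) $\nu\{Y:Y\cap Z\ne\emptyset\}>0$ for $\mu$-almost every uncountable $Z$;

(ii) $2^j|Y^{\epsilon_j}|\to\infty$ for $\nu$-almost every non-empty $Y$.
\end{prop}

As $|Y^\epsilon|\le2\epsilon\,\#Y$, condition (ii) implies that $Y$ is almost
surely empty or infinite.

Given a product system $\E$, fix a dense sequence $(x_k)$ in the unit sphere of
$\E_1$. Call a sequence $0<\epsilon_j\le2^{-j}$ \emph{fine} for $\E$ if
$\epsilon_j$ satisfies Lemma \ref{short}(i) with $N=2^j$ and $\eta=1/j$, for all
$x,y\in\{x_1,\dots,x_j\}$. Fine sequences exist, and they remain fine when their
terms are decreased.

\begin{lem}\label{rigid}
Suppose $(\F,v)$ satisfies Proposition \ref{test}(ii) for a sequence which is
fine for $\E$. Let $\tE$ be any product system. Then every isometric morphism
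$\theta:\E\to\tE\otimes\F$ has its range in $\tE\otimes v$.
\end{lem}

\begin{proof}
The positive contractions $C_t=\theta_t^*(1\otimes|v_t\ra\la v_t|)\theta_t$
satisfy $C_{s+t}=C_s\otimes C_t$. We must show that $C_1=1$. For a unit vector
$x\in\E_1$, consider the probability measure
$$\nu_x=\la\theta_1x,(1\otimes J_v(\cdot))\theta_1x\ra,$$
which is absolutely continuous with respect to $\nu$.

Let $A\subset[0,1]$ be a finite union of closed intervals. Since $\theta_1$ is
the tensor product of an isometry on $\E(A)$ and an isometry on
$\E([0,1]\setminus A)$, the contraction $\theta_1^*(1\otimes P^v(A))\theta_1$
belongs to $\B(\E(A))$. So for $k,l\le j$ and $\#D\le2^j$,
$$|(\nu_{x_k}-\nu_{x_l})\{Y:Y\cap D^{\epsilon_j}=\emptyset\}|\le1/j .$$
Let $D$ consist of $2^j$ independent uniform points of $[0,1]$ and take the
average. This gives
$$\Big|\int(1-|Y^{\epsilon_j}|)^{2^j}\,d(\nu_{x_k}-\nu_{x_l})(Y)\Big|\le1/j .$$
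By hypothesis the integrand tends $\nu$-almost everywhere to the indicator of
$\{\emptyset\}$. Therefore $\la x_k,C_1x_k\ra=\nu_{x_k}\{\emptyset\}$ does not
depend on $k$, and $C_1=c1$ for a scalar $c$.

Since $C_{1/n}$ is positive and $C_{1/n}^{\otimes n}=c1$, we have
$C_{1/n}=c^{1/n}1$. So under any $\nu_x$, each interval $[\frac{i-1}n,\frac in]$
misses $Y$ with probability $c^{1/n}$. Lemma \ref{short}(ii) at $t=0$ gives
$c>0$. The expected number of these intervals which meet $Y$ is then
$n(1-c^{1/n})\le-\log c$. By Fatou's lemma $Y$ is $\nu_x$-almost surely finite,
and hence empty. Thus $c=1$.
\end{proof}

Lemma \ref{rigid} recovers $\E$ from $\E\otimes_{\G,v}\F$. To recover $\G^\sat$
we use the following notion. If $\cM\subset\cN$ are subsystems of a product
system $\cS$, their projections commute, so $Z_\cM$ and $Z_\cN$ have a joint
distribution, with $Z_\cN\subset Z_\cM$.

\begin{defn}
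The pair $\cM\subset\cN$ is detached in $\cS$ if $Z_\cM\setminus Z_\cN$ is almost
surely closed.
\end{defn}

The event in question is Borel, since it says that the two sets agree in a
neighbourhood of $Z_\cN$. Isomorphisms carry detached pairs to detached pairs.

\begin{lem}\label{detach}
Let $\cL$ be a subsystem of $\E$, let $v$ be a normalized unit of $\F$, and let
$\cS$ be a subsystem with $\E\otimes v\subset\cS\subset\E\otimes\F$. The pair
$\cL\otimes v\subset\E\otimes v$ is detached in $\cS$ if and only if
$\cS\subset\E\otimes_{\cL,v}\F$.
\end{lem}

\begin{proof}
In $\E\otimes\F$, the projections of the two subsystems are
$P^\cL(A)\otimes P^v(A)$ and $1\otimes P^v(A)$. So their joint measure is the
image of $J_\cL\otimes J_v$ under $(Z,Y)\mapsto(Z\cup Y,Y)$. These projections
leave $\cS_1$ invariant, and their restrictions to $\cS_1$ are the projections of
the same subsystems in $\cS$. Hence the pair is detached in $\cS$ if and only if
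$\cS_1$ lies in the range of
$$(J_\cL\otimes J_v)\{(Z,Y):Z\setminus Y\text{ is closed}\}.$$
For fixed $Z$, the set $Y$ almost surely misses a given countable dense subset
of $Z$. Then $Z\setminus Y$ is dense in $Z$, so it is closed if and only if
$Z\cap Y=\emptyset$. Fubini's theorem and Proposition \ref{disjoint} finish the
proof.
\end{proof}

\begin{thm}\label{main}
Let $\G\subset\E$ and $\tG\subset\tE$ be subsystems of arbitrary product systems.
The following are equivalent.

(i) Some isomorphism from $\E$ to $\tE$ carries $\G^\sat$ onto $\tG^\sat$.

(ii) $\E\otimes_{\G,\cH}\F\simeq\tE\otimes_{\tG,\cH}\F$ for every product system
$\F$ and every subsystem $\cH$ of $\F$.

(iii) $\E\otimes_{\G,v}\F\simeq\tE\otimes_{\tG,v}\F$ for every spatial product
system $\F$ and every normalized unit $v$ of $\F$.

If $\E=\tE$, the subsystems in (ii), or in (iii), are always equal if and only if
$\G^\sat=\tG^\sat$.
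\end{thm}

\begin{proof}
Proposition \ref{disjoint} shows that (i) implies (ii), and (iii) is a special
case of (ii). Assume (iii). Let $\mu$ be the average of a law of $Z_\G$ and a law
of $Z_{\tG}$. Take a sequence which is fine for both $\E$ and $\tE$, and let
$\F,v,\nu$ be given by Proposition \ref{test}. Let $\theta$ be an isomorphism from
$\cS=\E\otimes_{\G,v}\F$ to $\tS=\tE\otimes_{\tG,v}\F$.

Apply Lemma \ref{rigid} to the restriction of $\theta$ to $\E\otimes v$, and to
the restriction of $\theta^{-1}$ to $\tE\otimes v$. We get
$\theta(\E\otimes v)=\tE\otimes v$. So $\theta$ restricts to an isomorphism
$\phi:\E\to\tE$. Put $\cL=\phi(\G)$. By Lemma \ref{detach}, the pair
$\G\otimes v\subset\E\otimes v$ is detached in $\cS$. Its image
$\cL\otimes v\subset\tE\otimes v$ is then detached in $\tS$. Proposition
\ref{disjoint} and Lemma \ref{detach} now give
$$\tG^\sat\otimes\F\subset\tS\subset\tE\otimes_{\cL,v}\F .$$

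Let $x\in\tG^\sat_1$ and $\mu_x=\la x,J_\cL(\cdot)x\ra$. As $J_\cL$ is unitarily
equivalent to $J_\G$, we have $\mu_x\ll\mu$. The last display and Proposition
\ref{disjoint}, applied to the vectors $x\otimes y$ with $y$ in an orthonormal
basis of $\F_1$, show that
$$(\mu_x\otimes\nu)\{(Z,Y):Z\cap Y\ne\emptyset\}=0 .$$
By Proposition \ref{test}(i), $\mu_x$-almost every $Z$ is countable. So
$x\in\cL^\sat_1$ by Proposition \ref{kernel}. Thus
$\tG^\sat\subset\cL^\sat=\phi(\G^\sat)$. The same argument for $\theta^{-1}$ gives
the reverse inclusion, and (i) follows.

In the last assertion, sufficiency is Proposition \ref{disjoint}. For necessity,
take $\theta$ to be the identity in the argument above.
\end{proof}

\begin{cor}\label{optimal}
Let $\E$ be a spatial product system with a normalized unit $u$, and let $(\F,v)$
range over spatial product systems with a normalized unit.

(i) $\E\otimes_{u,v}\F=(\E\otimes\F^\sca)\bigvee(\E^\sca\otimes\F)$.

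(ii) A subsystem $\G$ satisfies $\E\otimes_{\G,v}\F\simeq\E\otimes_{u,v}\F$ for
all $(\F,v)$ if and only if $\G\subset\E^\sca$.

(iii) $\E\otimes_{u,v}\F\simeq\E\otimes\F$ for all $(\F,v)$ if and only if
$\E=\E^\sca$, that is, if and only if $Z_u$ is almost surely countable.
\end{cor}

\begin{proof}
Part (i) is contained in Proposition \ref{disjoint}. If the isomorphisms in (ii)
exist, Theorem \ref{main} shows that $\G^\sat$ is the image of $\E^\sca$ under an
automorphism, so $\G\subset\E^\sca$. Conversely let $\G\subset\E^\sca$, and let
$w_t$ be the projection of $u_t$ onto $\G_t$. This section is multiplicative, and
$\|w_t\|\to1$ as $t\downarrow0$ by Lemma \ref{short}(ii). So $w$ is a unit, and
$$\E\otimes_{w,v}\F\subset\E\otimes_{\G,v}\F\subset\E\otimes_{\E^\sca,v}\F .$$
Both ends equal $\E\otimes_{u,v}\F$ by Proposition \ref{disjoint}. Part (iii) is
the case $\G=\E$ of (ii), together with Proposition \ref{kernel}.
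\end{proof}

In terms of semigroups, (iii) characterizes the spatial $E_0$-semigroups $\alpha$
such that, for every spatial $\beta$, the minimal dilation of the Powers sum of
$\alpha$ and $\beta$ is cocycle conjugate to $\alpha\otimes\beta$.

\section{Adjoining accumulation points}

Let $\F$ be a product system with a normalized unit $u$. Fix a summable sequence
$\ell_n>0$ and unit vectors $\xi_n\in\F_{\ell_n}$, $n\ge1$. Put
$h_n=\sum_{k\ge n}\ell_k$ and $I_n=[h_{n+1},h_n]$. We construct a product system
$\F[\xi]\supset\F$ in which there may be finitely many points $\tau$ such that the
interval $\tau+I_n$ carries $\xi_n$ for large $n$.

Let $\sigma$ be a finite subset of $(0,t)$. Call $N$ admissible if the intervals
$[\tau,\tau+h_N]$, $\tau\in\sigma$, are disjoint subsets of $(0,t)$, and let $A_N$
be the complement of their union in $[0,t]$. Define isometries
$$\F(A_N)\to\F(A_{N+1}),\qquad x\mapsto x\otimes\xi_N^{\otimes\sigma},$$
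where one copy of $\xi_N$ is placed on each $\tau+I_N$. Let $H_t(\sigma)$ be the
inductive limit, so that $H_t(\emptyset)=\F_t$. The image of $x\in\F(A_N)$ is
written $x\otimes\bigotimes_{n\ge N}\xi_n^{\otimes\sigma}$ and is called a vector of
\emph{level} $N$. Set
$$\F[\xi]_t=\int^\oplus H_t(\sigma)\,d\sigma .$$
Here $d\sigma$ is Guichardet's measure, which gives mass one to $\emptyset$ and is
Lebesgue measure on each simplex $\{0<\tau_1<\dots<\tau_k<t\}$. The multiplication
of $\F$, applied at a common level, gives associative unitaries
$$H_s(\sigma)\otimes H_t(\tilde\sigma)\to H_{s+t}(\sigma\cup(s+\tilde\sigma)).$$
Since $d\sigma$ factorizes, these define a multiplication on $\F[\xi]$.

The measurable structures are as follows. Let $(e_k)$ be bounded measurable
sections of $\F$ which are total in every fibre. For admissible $N$, let
$j_N(t,\sigma):\F_t\to H_t(\sigma)$ be the adjoint of the isometry
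$x\mapsto x\otimes u_{h_N}^{\otimes\sigma}$ from $\F(A_N)$ to $\F_t$, followed by
the inclusion at level $N$. For other $N$ put $j_N(t,\sigma)=0$. The vectors
$j_N(t,\sigma)e_k(t)$ are total in $H_t(\sigma)$. Their inner products, and the
inner product of a product of two of them with a third, are computed by finitely
many multiplications in $\F$ and their adjoints. They are therefore measurable in
all parameters. This defines the direct integral. Multiplying these sections by
the indicators of a countable algebra which generates the Borel sets in the
variable $\sigma$, we get sections of $\F[\xi]$ which are total in every fibre. By
Fubini's theorem they make $\F[\xi]$ a measurable product system.

We identify $\F$ with the part $\sigma=\emptyset$. Let $I\subset[0,1]$ be a closed
interval. If $\sigma\cap I=\emptyset$, then $I\subset A_N$ for large $N$, so
$\B(\F(I))$ acts normally on $H_1(\sigma)$. An operator $a\in\B(\F(I))$, extended by
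zero to $\F[\xi](I)$, acts on $\F[\xi]_1$ by this action on the fibres with
$\sigma\cap I=\emptyset$, and by zero on the other fibres. Taking $a=1$ shows that
$Z_\F=\sigma$. Taking for $a$ the projection onto a unit $w$ of $\F$ shows that
$J_w$ is decomposable, and that for almost every $\sigma$:
\begin{itemize}
\item[$(*)$] for every closed interval $I$ disjoint from $\sigma$, the projection
valued distribution of $Z_w\cap I$ on $H_1(\sigma)$ is the one in $\B(\F(I))$ which
$w$ defines as a unit of $\F$.
\end{itemize}
Indeed, this holds outside one null set for all rational $I$, and every $I$ as in
$(*)$ lies in a rational one.

\begin{lem}\label{step}
Suppose $u^{(\alpha)}=\F$, where $\alpha\ge1$ is countable. Let
$\beta_1\le\beta_2\le\cdots$ be ordinals with $\sup_n(\beta_n+1)=\alpha$, and suppose
$\xi_n$ is orthogonal to the subsystem $u^{(\beta_n)}$ of $\F$. Then, inside
$\F[\xi]$, we have $u^{(\alpha)}=\F$ and $u^{(\alpha+1)}=\F[\xi]$. In particular, if
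$\F$ has type I and $\xi_n\perp u_{\ell_n}$ for all $n$, then $\F[\xi]^I=\F$.
\end{lem}

\begin{proof}
By Proposition \ref{kernel} it suffices to show that $Z_u^{(\alpha)}=\sigma$ almost
surely. Taking derived sets is a local operation, so $(*)$ gives
$Z_u^{(\alpha)}\subset\sigma$. Let $\tau\in\sigma$. In the state given by a vector of
level $N$, the set $Z_u^{(\beta_n)}$ almost surely meets $\tau+I_n$ for every
$n\ge N$, by $(*)$ and Proposition \ref{kernel}. Since $(\beta_n)$ is
non-decreasing, $\tau$ is a limit point of every $Z_u^{(\beta_m)}$. Hence
$\tau\in\bigcap_mZ_u^{(\beta_m+1)}=Z_u^{(\alpha)}$. Vectors of finite level are
dense, so this holds almost surely. The last assertion is the case $\alpha=1$.
\end{proof}

Given product systems $\E^n$ with normalized units $u^n$, the infinite tensor
products of their fibres along the vectors $u^n_t$ form a product system
$\bigotimes_n(\E^n,u^n)$ with the unit $u=\bigotimes_nu^n$. Vectors which agree with
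$u_1$ in all but finitely many factors are dense, and
$P^u(A)=\prod_nP^{u^n}(A)$. Therefore, almost surely,
\begin{equation}\label{union}
Z_u=\bigcup_nZ_{u^n},\quad\text{with only finitely many non-empty terms.}
\end{equation}

\begin{thm}\label{ranks}
For every countable ordinal $\alpha$ there is a spatial product system $\E$ such
that $\E=\E^\sca$ and the units of $\E$ have rank $\alpha$.
\end{thm}

\begin{proof}
All units of a product system have the same rank, by Theorem \ref{cluster}. For
$\alpha=0$ take the one-dimensional system, and for $\alpha=1$ a Fock system.
Suppose $(\F,u)$ is an example for $\alpha\ge1$. Choose $(\beta_n)$ as in Lemma
\ref{step}. Each $u^{(\beta_n)}$ is a proper subsystem, so all its fibres are
proper and the vectors $\xi_n$ can be chosen. Then $\F[\xi]$ is an example for
$\alpha+1$. If $\alpha$ is a limit, take the infinite tensor product of examples
for a sequence $\alpha_n\uparrow\alpha$. Iterated derived sets commute with finite
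unions, so (\ref{union}) shows that $\alpha$ is the least ordinal for which
$Z_u^{(\alpha)}$ is almost surely empty.
\end{proof}

Thus no fixed countable number of cluster operations produces the subsystem
$\E^\sca$ of Corollary \ref{optimal} for all $\E$.

We turn to automorphisms. The next lemma is a form of von Neumann's criterion for
equivalence of infinite tensor products (\cite{vN}).

\begin{lem}\label{extend}
An automorphism $\gamma$ of $\F$ extends to an automorphism of $\F[\xi]$ if and only
if $\sum_n(1-|\la\xi_n,\gamma_{\ell_n}\xi_n\ra|)<\infty$.
\end{lem}

\begin{proof}
We also write $\gamma$ for the induced unitary on any $\F(A)$. Suppose the series
converges, and choose $|z_n|=1$ with $\la\xi_n,z_n\gamma\xi_n\ra\ge0$. Then $(\xi_n)$
and $(z_n\gamma\xi_n)$ define the same infinite tensor product. The formula
$$x\otimes\bigotimes_{n\ge N}\xi_n^{\otimes\sigma}\mapsto
(z_1\cdots z_{N-1})^{\#\sigma}\,\gamma x\otimes
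\bigotimes_{n\ge N}(z_n\gamma\xi_n)^{\otimes\sigma}$$
is consistent as $N$ increases, and so defines a unitary on $H_t(\sigma)$. These
unitaries respect the multiplication, and they are measurable because the right
side is the limit of its truncations. Their direct integrals extend $\gamma$.

Conversely, let $\theta$ extend $\gamma$. Then $\theta_1a\theta_1^*=\gamma a\gamma^*$
for $a\in\B(\F(I))$. In particular $\theta_1$ commutes with the projections
$P^\F(I)$. These generate $L^\infty(d\sigma)$, so $\theta_1$ is decomposable. Use
countably many $a$ and rational $I$, and then normality. We find that for almost
every $\tau$, the component $V$ of $\theta_1$ on $H_1(\{\tau\})$ satisfies
$VaV^*=\gamma a\gamma^*$ for all closed intervals $I\not\ni\tau$ and all
$a\in\B(\F(I))$. Fix such a $\tau$ and a non-zero vector $y$ of some level $N$. Let
$R_n\in\B(\F(\tau+I_n))$ be the projection onto $\gamma\xi_n$. Then
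$R=\prod_{n\ge N}R_n$ fixes $Vy$, so $R\ne0$. On the other hand, a vector $x$ of
level $M\ge N$ satisfies
$$\|Rx\|\le\|x\|\prod_{n\ge M}|\la\xi_n,\gamma\xi_n\ra| .$$
If the series diverged, this would give $R=0$.
\end{proof}

Let $\Gamma(K)$ be the Fock system with fibres $\Gamma_{sym}(L^2([0,t],K))$ and
vacuum $\Omega$. We write $\Gamma(U)$ for second quantization and $W(f)$ for the
Weyl operators, with $W(f)W(g)=e^{-i\,\mathrm{Im}\la f,g\ra}W(f+g)$. Up to factors
$e^{i\lambda t}$, $\lambda\in\R$, the normalized units and the automorphisms of
$\Gamma(K)$ are (\cite{Arv})
$$w^c_t=W(c\chi_{[0,t]})\Omega_t,\qquad\gamma^g_t=W(c\chi_{[0,t]})\Gamma(U).$$
Here $c\in K$, and $g=(c,U)$ lies in the motion group $M(K)=K\rtimes U(K)$. The
automorphism $\gamma^g$ sends $w^b$ to a multiple of $w^{c+Ub}$. If
$\E^I=\Gamma(K)$, restriction to $\E^I$ gives a homomorphism from
$\mathrm{Aut}(\E)$ to $M(K)$, which describes the action on units.

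\begin{thm}\label{gauge}
Let $1\le d<\infty$ and let $G$ be a closed subgroup of $M(\C^d)$. There is a product
system $\E$ of type II, with $\E^I=\Gamma(\C^d)$, such that the image of
$\mathrm{Aut}(\E)$ in $M(\C^d)$ is exactly $G$.
\end{thm}

\begin{proof}
Proposition \ref{vectors} in Appendix B gives a summable sequence $(\ell_n)$ and
unit vectors $\xi_n\in\Gamma(\C^d)_{\ell_n}$, orthogonal to the vacuum, such that the
series in Lemma \ref{extend} converges for $\gamma^g$ exactly when $g\in G$. Take
$\E=\Gamma(\C^d)[\xi]$ and apply Lemmas \ref{step} and \ref{extend}.
\end{proof}

\begin{rem}
We do not claim that the image of $\mathrm{Aut}(\E)$ is always closed. The theorem
says nothing about non-closed subgroups or about infinite index.
\end{rem}

\section{Infinite amalgamation depends on the choice of units}

The spatial product makes sense for any family of factors (Remark 5.7 of
\cite{Ske-index}; see also \cite{Ske-sum}). For a sequence $(\E^n,u^n)$ it is the
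subsystem of $\bigotimes_n(\E^n,u^n)$ generated by the copies
$\E^k\otimes\bigotimes_{n\ne k}u^n$ of the factors. We denote it by
$\circledast_n(\E^n,u^n)$. The distance between normalized units $u,v$ of a product
system is defined by
$$|\la u_t,v_t\ra|=e^{-t\,d(u,v)^2/2},$$
so that $d(w^b,w^c)=\|b-c\|$.

\begin{prop}\label{summable}
If $\sum_nd(u^n,v^n)^2<\infty$, then
$\circledast_n(\E^n,u^n)\simeq\circledast_n(\E^n,v^n)$. If moreover
$\la u^n_t,v^n_t\ra>0$ for all $n$ and $t$, they are the same subsystem of
$\bigotimes_n(\E^n,u^n)$.
\end{prop}

\begin{proof}
Multiplication by $e^{i\lambda t}$ is an automorphism, so we may assume that the
inner products are positive. Then $\sum_n(1-\la u^n_t,v^n_t\ra)<\infty$, and the two
infinite tensor products coincide. The spatial product of the sequence is the
spatial product of $\E^k$ with the spatial product of the other factors. By
(\ref{known}) it is unchanged when one unit is changed, and hence when finitely many
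are. So $\circledast_n(\E^n,u^n)$ contains the vectors
$$x\otimes\bigotimes_{n\le N,\,n\ne k}v^n_t\otimes\bigotimes_{n>N}u^n_t
\qquad(x\in\E^k_t,\ N\ge k).$$
Their limits as $N\to\infty$ generate $\circledast_n(\E^n,v^n)$. The other inclusion
follows by symmetry.
\end{proof}

We show that this is sharp by means of one example. Let $\ell_n=2^{-n}$, let $e_n$ be
the normalized constant function in $L^2[0,\ell_n]$, and put
$$\xi_n=e_n^{\otimes2^n},\qquad\E=\Gamma(\C)[\xi].$$
By Lemma \ref{step}, $\E^I=\Gamma(\C)$. Call $Z\in\mathfrak F$ \emph{regular} if $Z'$
is finite and contains a point $\tau$ such that $\#(Z\cap(\tau+I_n))=2^n$ for all
large $n$. This is a Borel condition. Call a unit $w$ of any product system regular
if $J_w$ does not vanish on the regular sets. Isomorphisms preserve this property.

\begin{lem}\label{regular}
The unit $w^c$ of $\E$ is regular if and only if $c=0$.
\end{lem}

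\begin{proof}
By Theorem \ref{cluster}, $Z_{w^c}'=\sigma$. In $\Gamma(\C)$, the random set of the
vacuum is the set of positions of the particles. Hence the number of points of
$Z_{w^c}$ in an interval is the number operator of that interval conjugated by
$W(c\chi)$, where $\chi$ is the indicator of the interval. Let $q_n$ be the
probability that this number equals $m=2^n$ in the state $\xi_n$. The operator
$W(-c\chi)$ acts only on the mode $e_n$, so $q_n=|\la\xi_n,W(-c\chi)\xi_n\ra|^2$. Since
$\|c\chi\|^2=|c|^2/m$, normal ordering gives
$$\la\xi_n,W(-c\chi)\xi_n\ra
=e^{-|c|^2/2m}\sum_{k=0}^m\binom mk\frac{(-|c|^2/m)^k}{k!}.$$
As $n\to\infty$, this tends to
$$\sum_{k\ge0}\frac{(-|c|^2)^k}{(k!)^2}=\frac1\pi\int_0^\pi\cos(2|c|\sin s)\,ds,$$
which has modulus less than one if $c\ne0$.

Take $\tau\in\sigma$, a unit vector of level $N$ in $H_1(\sigma)$, and $M\ge N$. By
$(*)$, the probability that $\tau+I_n$ contains exactly $2^n$ points for all $n\ge M$
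is $\prod_{n\ge M}q_n$. This is $1$ if $c=0$ and $0$ otherwise. Vectors of finite level
are dense, and the lemma follows.
\end{proof}

In particular, the measure type of $Z_u$ can depend on the unit $u$, although by
Theorem \ref{cluster} that of $Z_u'$ cannot.

For a complex sequence $c=(c_n)$, put $\cS(c)=\circledast_n(\E,w^{c_n})$.

\begin{prop}\label{classify}
$\cS(c)\simeq\cS(\tilde c)$ if and only if
$\sum_n(|c_n|-|\tilde c_{\pi(n)}|)^2<\infty$ for some permutation $\pi$.
\end{prop}

\begin{proof}
Each $\xi_n$ is an eigenvector of the rotations $\gamma^{(0,U)}$, so these extend to
$\E$ by Lemma \ref{extend}. Hence $\cS(c)\simeq\cS((|c_n|))$. Sufficiency now follows
by permuting the factors and using Proposition \ref{summable}.

For necessity we first find the units of $\cS(c)$. By (\ref{union}) and Theorem
\ref{cluster}, the type I part of $\cT=\bigotimes_n(\E,w^{c_n})$ is
$\bigotimes_n(\Gamma(\C),w^{c_n})\simeq\Gamma(\ell^2)$. So the normalized units of $\cT$,
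up to phases, are the products $\bigotimes_nw^{b_n}$ with $b\in c+\ell^2$, where each
factor is given the phase which makes its inner products with $w^{c_n}$ positive. The
distance between units is the $\ell^2$ distance. By Proposition \ref{summable}, the
unit $b$ lies in $\cS(c)$, and $\cS(c)$ is also the spatial product with respect to
its factors.

The random set of the unit $b$ is the union (\ref{union}) of the sets $Z_{w^{b_n}}$.
For any two factors, $\cS(c)$ lies in the tensor product of their spatial product
with all the other factors. So, by Proposition \ref{disjoint}, the sets $Z_{w^{b_n}}$
are almost surely pairwise disjoint on $\cS(c)_1$. Their union is then regular if and
only if one of them is. Since $\cS(c)$ contains each factor, Lemma \ref{regular} shows
that the regular units of $\cS(c)$ form the set
$$\bigcup_nH_n,\qquad H_n=\{b\in c+\ell^2:b_n=0\}.$$
By Baire's theorem, a closed real affine subspace contained in this union lies in a
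single $H_n$. So the $H_n$ are exactly the maximal such subspaces. Define $\tilde H_n$
in the same way for $\tilde c$.

An isomorphism from $\cS(c)$ to $\cS(\tilde c)$ induces an isometry of $c+\ell^2$ onto
$\tilde c+\ell^2$ which matches the regular units. This isometry is real affine, by the
Mazur--Ulam theorem. It therefore maps $H_n$ onto $\tilde H_{\pi(n)}$ for some
permutation $\pi$. If $b$ is the image of $c$, then
$$|c_n|=\mathrm{dist}(c,H_n)=\mathrm{dist}(b,\tilde H_{\pi(n)})=|b_{\pi(n)}| .$$
As $b-\tilde c\in\ell^2$, the series converges.
\end{proof}

\begin{thm}\label{l2}
For a sequence $d_n\ge0$, the following are equivalent.

(i) $\sum_nd_n^2<\infty$.

(ii) $\circledast_n(\E^n,u^n)\simeq\circledast_n(\E^n,v^n)$ for all product systems
$\E^n$ and all normalized units $u^n,v^n$ of $\E^n$ with $d(u^n,v^n)=d_n$.

Moreover, for the system $\E$ of type II and index one defined above, the systems
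$\circledast_n(\E,w^r)$, $r\ge0$, are pairwise non-isomorphic.
\end{thm}

\begin{proof}
Proposition \ref{summable} shows that (i) implies (ii). For the converse, apply
Proposition \ref{classify} to $c=(d_n)$ and $\tilde c=0$. For the last assertion, apply
it to constant sequences.
\end{proof}

\section*{Appendix A: Random cutout sets}

We prove Proposition \ref{test}. The random set is a Poisson cutout set in the sense
of Mandelbrot (\cite{Man}). The second moment method of Step 4 and the regeneration
property of Step 5 are standard for such sets (\cite{Kah},\cite{FFS}). We adapt the
intensity to $\mu$ and $(\epsilon_j)$.

\medskip\noindent\emph{Step 1: Thick sets.} Put
$$k_0(r)=1+\sum_j2^{-j}\epsilon_j^{-1}\chi_{[0,\epsilon_j)}(r)\qquad(r\ge0).$$
This function is lower semicontinuous, $k_0(0)=\infty$, and $\int_0^1k_0\le2$. For a
function $\kappa$, the $\kappa$-energy of a measure $m$ on $\R$ is
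$\iint\kappa(|x-y|)\,dm(x)\,dm(y)$. Call a compact set \emph{thick} if it carries a
probability measure of finite $k_0$-energy. A point is not thick. If a thick set is
covered by countably many compact sets, then one of them is thick, as we see by
restricting the measure. For $\kappa=1$ or $\kappa=k_0$, the members of $\mathfrak F$
carrying a probability measure of $\kappa$-energy at most a given constant form a
closed set, by weak compactness and lower semicontinuity. In particular thickness is a
Borel property.

Let $K\subset[0,1]$ carry a probability measure $m$ of finite $k_0$-energy. Divide
$[0,1]$ into equal cells of length in $[\epsilon_j/2,\epsilon_j)$. If $M$ of them meet
$K$, then $|K^{\epsilon_j}|\ge M\epsilon_j/2$. The Cauchy--Schwarz inequality gives
$$(m\otimes m)\{|x-y|<\epsilon_j\}\ge\frac1M\ge\frac{\epsilon_j}{2|K^{\epsilon_j}|}.$$
So $\sum_j2^{-j}/|K^{\epsilon_j}|<\infty$. Hence every thick $K\subset[0,1]$ satisfies
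$2^j|K^{\epsilon_j}|\to\infty$.

\medskip\noindent\emph{Step 2: The intensity.} Every uncountable $Z\in\mathfrak F$
carries a non-atomic probability measure $m_Z$. The set of such pairs is Borel, so by
the Jankov--von Neumann theorem (see \cite{Kec}) we can choose $m_Z$ to depend
$\mu$-measurably on $Z$. Define a measure $\rho$ on $[0,1]$ by
$$\rho(E)=\int_Ek_0(r)\,dr+
\int_{Z\text{ uncountable}}(m_Z\otimes m_Z)\{|x-y|\in E\}\,d\mu(Z).$$
It is finite and has no atom at $0$. Choose $1\ge\delta_j\downarrow0$ with
$\rho([0,\delta_j))\le e^{-2j}$, and put
$$\Lambda(\ell)=e^{-\ell}+\sum_j2\delta_j^{-2}\chi_{(0,\delta_j)}(\ell),\qquad
k(r)=\exp\int_r^\infty(\ell-r)\Lambda(\ell)\,d\ell .$$
Each term of $\Lambda$ contributes $1$ to $\int_0^\infty\ell\Lambda(\ell)\,d\ell$. So
this integral diverges, while the integral over $(\delta,\infty)$ is finite for each
$\delta>0$. Also $k(r)\le\exp(1+\#\{j:\delta_j>r\})$, and therefore
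\begin{equation}\label{finite}
\int k\,d\rho\le e\,\rho([0,1])+\sum_je^{1+j}e^{-2j}<\infty .
\end{equation}
Take a Poisson process of open intervals $(x,x+\ell)\subset\R$ with intensity
$\Lambda(\ell)\,dx\,d\ell$, and let $Y$ be the complement of their union. Then $Y$ is
stationary and $\PP(0\in Y)=0$.

\medskip\noindent\emph{Step 3: Factorization.} Fix $s$. The intervals $(s-a,s+b)$
containing $s$ form a Poisson process on $(0,\infty)^2$ with density $\Lambda(a+b)$.
Only finitely many are longer than any given $\delta>0$. So their union is
$(s-A,s+B)$, where $A=\max a$ and $B=\max b$. The law of $(A,B)$ is absolutely
continuous, because $A$ and $B$ are coordinates of one or two points of this process.
Considering the case in which a single interval contains all the others, we see that
its density is at least $\Lambda(a+b)e^{-n(a,b)}>0$. Here $n(a,b)<\infty$ is the
intensity of the complement of $(0,a]\times(0,b]$. Thus the law of $(A,B)$ is
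equivalent to Lebesgue measure, and so to the product of its marginals.

The intervals to the left of $s$, those containing $s$, and those to the right of $s$
are independent. The set $Y\cap[r,s]$ is a function of $A$ and the first family, and
$Y\cap[s,t]$ is a function of $B$ and the third. So Theorem \ref{lie}(iii) applies. It
gives $(\F,v)$, and we take $\nu$ to be the law of $Y\cap[0,1]$.

\medskip\noindent\emph{Step 4: Second moments.} Let $\kappa=1$ or $\kappa=k_0$. Let $m$
be a probability measure on $K\in\mathfrak F$ whose $\kappa k$-energy $C$ is finite. We
claim that, with positive probability, $Y\cap K$ carries a probability measure of
finite $\kappa$-energy.

Let $Y_\delta$ be the set left uncovered by the intervals longer than $\delta$, and let
$p=\PP(0\in Y_\delta)>0$. The intervals containing both $x$ and $y$ have total intensity
$\log k(|x-y|)$, so
$$\PP(x,y\in Y_\delta)\le p^2k(|x-y|).$$
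The random measure $p^{-1}\chi_{Y_\delta}m$ therefore has expected mass $1$ and expected
$\kappa$-energy at most $C$. Since $\kappa\ge1$, the second moment of its mass is also
at most $C$. By the Paley--Zygmund inequality the mass is at least $1/2$ with
probability at least $1/(4C)$. By Markov's inequality the energy exceeds $8C^2$ with
probability at most $1/(8C)$. So, with probability at least $1/(8C)$, the set
$Y_\delta\cap K$ carries a probability measure of $\kappa$-energy at most $32C^2$. These
events decrease as $\delta\downarrow0$, and $Y_\delta\cap K$ decreases to $Y\cap K$. The
claim follows from the closedness noted in Step 1.

By (\ref{finite}), the claim applies to $\kappa=1$ and $m=m_Z$ for almost every
uncountable $Z$. This proves (i). It also applies to $\kappa=k_0$ and Lebesgue measure
on $[0,1]$. So $Y\cap[0,1]$ is thick with positive probability.

\medskip\noindent\emph{Step 5: Regeneration.} Use the filtration generated at time $t$
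by the intervals with left endpoint at most $t$, with the usual augmentation. The set
$Y\cap(-\infty,t]$ is known at time $t$. Let $X_t$ be the set of $r\ge0$ such that
$t+r$ lies in no interval with left endpoint greater than $t$. By the strong Markov
property of the Poisson process, if $T\ge0$ is a stopping time, then conditionally on
$T<\infty$ the set $X_T$ has the law of $X_0$.

First let $T=\inf\{t\ge0:Y\cap[0,t]\text{ is thick}\}$. It is finite with positive
probability, by Step 4. When it is finite, $Y\cap[0,T]$ is a countable union of compact
sets which are not thick, so it is not thick. Hence $Y\cap[T,T+\eta]$ is thick for every
$\eta>0$. This set is contained in $T+X_T$. We conclude that, almost surely,
$X_0\cap[0,\eta]$ is thick for every $\eta>0$.

Now let $T=\inf(Y\cap[0,\infty))$. For each $x$, the event $T=x$ has probability zero
and is unaffected by adding an interval with left endpoint $x$. By Mecke's formula,
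almost surely no interval has left endpoint $T$. If $T<\infty$, then $T\in Y$, so no
interval starting before $T$ extends beyond $T$. Thus $Y\cap[T,\infty)=T+X_T$. Since
$1\notin Y$ almost surely, $Y\cap[0,1]$ is almost surely either empty or thick. By Step
1, this proves (ii). \qed

\section*{Appendix B: Motions of symmetric Fock space}

Let $K=\C^d$ and $M=M(K)$. For $g=(c,U)$ and $h=(b,V)$ we have
$$\gamma^g_t\gamma^h_t=\omega_t(g,h)\gamma^{gh}_t,\qquad
\omega_t(g,h)=e^{-it\,\mathrm{Im}\la c,Ub\ra}.$$
The regular representation on $L^2(M)$ with the same multiplier is given by
$(\lambda_t(g)f)(gh)=\omega_t(g,h)f(h)$. For $t=0$ it is the usual left regular
representation.

\begin{lem}\label{transfer}
Let $t>0$, $\eta>0$, and let $f\in L^2(M)$ be a unit vector. There is a unit vector
$\xi\in\Gamma(K)_t$, orthogonal to the vacuum, such that
$$\big|\,|\la\xi,\gamma^g_t\xi\ra|-|\la f,\lambda_t(g)f\ra|\,\big|\le\eta\qquad(g\in M).$$
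\end{lem}

\begin{proof}
By the Stone--von Neumann theorem, we may write $L^2(M)=\Gamma_{sym}(K)\otimes L$ with
$\lambda_t(c,1)=W(\sqrt t\,c)\otimes1$. The unitaries $\lambda_t(0,U)$ and
$\Gamma(U)\otimes1$ act in the same way on these Weyl operators. Hence
$$\lambda_t(c,U)=W(\sqrt t\,c)\Gamma(U)\otimes\pi(U)$$
for a continuous unitary representation $\pi$ of the compact group $U(K)$. After moving
$f$ by at most $\eta/2$, we may assume that $f\in\Gamma_{sym}(K)\otimes L_0$, with $L_0$
finite-dimensional and invariant.

Splitting off the constant functions gives $L^2([0,t],K)\simeq K\oplus(K\otimes\ell^2)$,
and correspondingly
$$\gamma^{(c,U)}_t=W(\sqrt t\,c)\Gamma(U)\otimes\Gamma(U\otimes1).$$
For large $k$, the representation $(\det)^k\otimes\pi|_{L_0}$ is a direct sum of
subrepresentations of tensor powers $K^{\otimes m}$ with $m\ge1$. The $m$-particle space
over $K\otimes\ell^2$ contains infinitely many orthogonal copies of $K^{\otimes m}$. So
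there is an isometry $S:L_0\to\Gamma_{sym}(K\otimes\ell^2)$, with range orthogonal to
the vacuum, such that $\Gamma(U\otimes1)S=(\det U)^kS\pi(U)$. Take $\xi=(1\otimes S)f$.
\end{proof}

\begin{prop}\label{vectors}
Let $G$ be a closed subgroup of $M$. There are numbers $0<\ell_n\le2^{-n}$ and unit
vectors $\xi_n\in\Gamma(K)_{\ell_n}$, orthogonal to the vacuum, such that
$$G=\Big\{g\in M:\sum_n(1-|\la\xi_n,\gamma^g_{\ell_n}\xi_n\ra|)<\infty\Big\}.$$
\end{prop}

\begin{proof}
Choose compact sets $C_n$ increasing to $G$ and $D_n$ increasing to $M\setminus G$. The
group $M$ is amenable, since it has an abelian normal subgroup with compact quotient. So
its closed subgroup $G$ is amenable. By Reiter's condition there is a probability
measure $\phi_n$, with compact support $S_n\subset G$, such that
$\|\delta_g*\phi_n-\phi_n\|\le2^{-n}$ for $g\in C_n$. The compact set $D_nS_n$ is
disjoint from $G$. Hence $D_nS_nV_n\cap S_nV_n=\emptyset$ for some compact neighbourhood
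$V_n$ of the identity. Let $\psi_n$ be a continuous probability density on $M$ supported
in $V_n$, and put $f_n=(\phi_n*\psi_n)^{1/2}$. This is a unit vector in $L^2(M)$
supported in $S_nV_n$.

For $g\in D_n$ we have $\la f_n,\lambda_t(g)f_n\ra=0$ for every $t$, because the supports
are disjoint. For $g\in C_n$, the inequality $|\sqrt a-\sqrt b|^2\le|a-b|$ gives
$\|\lambda_0(g)f_n-f_n\|^2\le2^{-n}$, and so $\la f_n,\lambda_0(g)f_n\ra\ge1-2^{-n-1}$.
As $t\downarrow0$, $\omega_t\to1$ uniformly on compact sets. We can therefore choose
$0<\ell_n\le2^{-n}$ such that $|\la f_n,\lambda_{\ell_n}(g)f_n\ra|\ge1-2^{-n}$ for
$g\in C_n$.

Let $\xi_n$ be given by Lemma \ref{transfer} for $f_n$, $t=\ell_n$ and $\eta=2^{-n}$. If
$g\in G$, the $n$-th term of the series is eventually at most $2^{1-n}$. If $g\notin G$,
it tends to $1$.
\end{proof}

\end{document}
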